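\documentclass[a4paper,11pt]{article}

\usepackage{amssymb, amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\def\QQ{\mathcal{Q}}
\def\Ot{\widetilde{O}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Res}{Res}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{Zero counting for $E$-polynomials with optimal dependence on the height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the real zeros of an $E$-polynomial $F(x,e^{h(x)})$ of degree $d$ and height $H$ can be counted with $\Ot(d^3+d^2\log\log H)$ arithmetic operations and comparisons in $\Q$, and in polynomial time in the bit model. The previous bound was $(2dH)^{d^{O(1)}}$. We also prove that the order $\log\log H$ is optimal for every fixed degree, and that an algorithm which is correct for all rational inputs needs $\Omega(d^2\log\log H)$ operations when $H$ is large in terms of $d$.
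\end{abstract}

Keywords: Pfaffian functions; $E$-polynomials; zero counting; complexity; lower bounds.

\section{Introduction}

Among the simplest transcendental Pfaffian functions are the \emph{$E$-polynomials}
$$f(x)=F(x,e^{h(x)}),$$
with $F$ and $h$ polynomials. Khovanskii's theory (see \cite{Kho91}) bounds the number of their real zeros in terms of the degrees. The exact number is harder to obtain, since it depends on comparisons between algebraic numbers and exponentials of algebraic numbers.

Algorithms for this kind of problem go back to \cite{Ric91} and \cite{Vor92}. In the latter, Vorobjov decides the consistency of $k$ inequalities between $E$-polynomials of degree less than $d$ in $n$ variables, in time polynomial in $(nkd)^{n^4}$ and in the bit length of the coefficients. In particular, the \emph{existence} of a zero of $f$ can be decided in polynomial time. Procedures that count or isolate the zeros of related functions are given in \cite{Mai98}, \cite{Strz08} and \cite{MW12}. Isolation by rational numbers is necessarily expensive: the function $(x^2-2)^2-e^{x-H}$ has two zeros at distance $O(e^{-H/2})$ from $\sqrt2$, so a rational number between them has $\Omega(H)$ digits. In \cite{BJS16}, Barbagallo, Jeronimo and Sabia avoid isolation by means of Sturm sequences. For integer polynomials of degree at most $d$ and height at most $H$, they count the zeros of $f$ with $(2dH)^{d^{O(1)}}$ arithmetic operations and comparisons in $\Q$. Their later work \cite{BJS19} on the decision problem uses the same subroutine for sign determination, and we know of no better published bound for zero counting.

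In this paper, we determine the exact dependence on $H$ of the complexity of this problem. The height of a fraction $u/v$ in lowest terms is $\max\{|u|,|v|\}$, and the notation $\Ot$ hides powers of $\log(2d)$ only. As in \cite[Section 5]{BJS16}, the polynomial $h$ is not constant. Our main result reads as follows:

\begin{theorem}\label{mainThm}
There is a deterministic algorithm which, given a nonzero $F\in\Q[X,Y]$, a nonconstant $h\in\Q[X]$ and an interval $I=[a,b]$ with $a,b\in\Q$ or $I=\R$, computes the number of zeros of $F(x,e^{h(x)})$ in $I$. If the degrees are at most $d$ and the coefficients and endpoints have height at most $H$, with $H\ge4$, its complexity is
$$\Ot(d^3+d^2\log\log H).$$
Its steps can be carried out with $(d\log H)^{O(1)}$ bit operations.
\end{theorem}

Complexity is measured as in \cite{BJS16}. As in the arithmetic networks used there, rational constants are available to the algorithm. Ours are independent of the input, and producing them from $1$ would add $O((\log d+\log\log H)^2)$ operations. Some dependence on the endpoints is unavoidable: counting the zeros of $e^x-2$ in $[0,b]$ compares $b$ with the transcendental number $\ln2$, which a bounded number of operations cannot do for all $b\in\Q$.

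In view of \cite{Vor92}, a polynomial bit complexity was to be expected. The main point of Theorem \ref{mainThm} is the arithmetic bound, which we complement with two lower bounds.

\begin{theorem}\label{lowerThm}
There is an absolute constant $c>0$ such that the following holds for $h=X$.
\begin{enumerate}
\item[i)] Let $H$ be large enough. An algorithm that counts the zeros in $\R$ for all $F\in\Z[X,Y]$ of degree $1$ and height at most $H$ performs at least $c\log\log H$ operations on one of these inputs.
\item[ii)] For every $d\ge4$ there is $H_0(d)$ with the following property. If $H\ge H_0(d)$, an algorithm that counts the zeros in $[0,1]$ for all nonzero $F\in\Q[X,Y]$ of degree at most $d$ performs at least $c\,d^2\log\log H$ operations on some input of height at most $H$.
\end{enumerate}
\end{theorem}

Thus, for every fixed degree, the problem of \cite{BJS16} has complexity $\Theta(\log\log H)$. For rational inputs, the coefficient of $\log\log H$ is $d^2$ up to powers of $\log d$. We do not know whether the term $d^3$, which is the cost we allow for a bivariate resultant, is necessary. We also leave open whether ii) holds for algorithms that are only correct on integer inputs, and whether the order $\log\log H$ can be reached when the constants are charged for.

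To prove Theorem \ref{mainThm}, we cut the curve $F=0$ into arcs on which $\ln y-h(x)$ is monotone. This is Khovanskii's version of Rolle's theorem; a similar reduction to signs of logarithmic expressions at critical points is used in \cite{Roj20} for sparse systems. The ends of the arcs are represented by the solutions of one nonsingular polynomial system. We evaluate a rational approximation of the logarithm at all these solutions at once, without approximating any of them. As in \cite{Vor92} and \cite{BJS16}, a transcendence measure bounds the required precision. The proof of Theorem \ref{lowerThm} combines the degree method of \cite{Str73} and \cite{BS83} with a bound for Hilbert functions. For the \emph{approximation} of roots of polynomials, doubly logarithmic upper and lower bounds are due to Renegar \cite{Ren87}.

Section \ref{sec:preliminaries} contains the notation and the algebraic subroutines. In Section \ref{sec:arcs}, we obtain a formula for the number of zeros, which is turned into an algorithm in Section \ref{sec:algorithm}. The lower bounds are proved in Section \ref{sec:lower}.

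\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notation and results}

Degrees are total degrees, $\lc$ denotes the leading coefficient, and $F_X$, $F_Y$ are partial derivatives. We write $\log$ for the logarithm in base $2$. Distances in $\C^2$ refer to the maximum norm $\|\cdot\|$. Zeros are counted without multiplicity unless otherwise stated.

We use Cauchy's bound $1+\max_{j<n}|a_j/a_n|$ for the roots of $\sum_{j\le n}a_jX^j$. We also use Lindemann's theorem, by which $e^\beta$ is transcendental for every algebraic $\beta\ne0$, and the following quantitative form of it.

\begin{lemma}\label{lem:NW} (\cite[Theorem 1]{NW96}, with $E=e$)
Let $\alpha,\beta$ be algebraic numbers with absolute logarithmic Weil heights at most $w$, where $w\ge1$, and let $D=[\Q(\alpha,\beta):\Q]$. For every $\theta\in\C\setminus\{0\}$,
\begin{multline*}
-\ln\big(|e^\theta-\alpha|+|\theta-\beta|\big)\le 211D\,\big(w+\ln w+4\ln D+2\ln\max\{1,|\theta|\}+12\big)\\
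\cdot\big(Dw+2e|\theta|+6\big)\big(3.3D\ln(D+2)+1\big).
\end{multline*}
\end{lemma}

If $\alpha>0$ and $\alpha\ne1$, we may take $\theta=\ln\alpha$. Since $|\theta|\le Dw$, we get
\begin{equation}\label{eq:NW}
|\ln\alpha-\beta|\ge e^{-O(D^4w^2)}.
\end{equation}

\subsection{Algorithms and complexity}\label{sec:model}

An algorithm is a computation tree whose inputs are the coefficients and the endpoints. A node either performs an arithmetic operation on inputs, constants and earlier results, or branches according to the sign of one of these values. The leaves carry the answers. The complexity on a given input is the number of nodes traversed.

We rely on the following standard facts.
\begin{itemize}
\item For univariate polynomials of degree $D=d^{O(1)}$, products, remainders, gcds, resultants, square-free parts and modular inverses have complexity $\Ot(D)$ (see \cite[Chapters 8--11]{vzGG}).
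\item Tarski queries for such polynomials have complexity $\Ot(D)$ (see \cite{LR01}). Hence, within the same order, we can count the real roots of a polynomial at which a bounded number of other polynomials have prescribed signs (see \cite[Section 10.3]{BPR}).
\item For bivariate polynomials of degree $O(d)$, the resultant, any one subresultant, gcds, exact quotients and linear changes of variables have complexity $\Ot(d^3)$, by evaluation at $O(d^2)$ points and interpolation (see \cite[Chapters 6 and 11]{vzGG} and \cite{Rei97}).
\end{itemize}
All these tasks can also be done in polynomial time in the bit model. The same is then true of the procedures in the next three lemmas. In particular, their outputs have bit size polynomial in that of their inputs.

\begin{lemma}\label{lem:sep}
Given a nonzero $U\in\Q[X]$ of degree at most $D$, we can compute within complexity $\Ot(D)$ a rational number $\mu(U)\ge1$ such that the complex roots of $U$ have absolute value at most $\mu(U)$, and distinct roots are at distance at least $1/\mu(U)$.
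\end{lemma}

\begin{proof}{Proof.}
Let $U_0$ be the monic square-free part of $U$, and let $\beta$ be $1$ plus the largest absolute value of its coefficients. Let $\Delta$ be the absolute value of its discriminant, with $\Delta=1$ if $\deg U_0\le1$. Then $\Delta$ is a product of at most $D^2$ distances between roots, each at most $2\beta$, and every such distance occurs. Take $\mu(U)=(2\beta)^{D^2}\max\{1,1/\Delta\}$.
\end{proof}

In the next two lemmas, $F,P\in\Q[X,Y]$ are coprime polynomials of degree at most $n=O(d)$, $F$ is not constant, and $P$ has positive degree in each variable. We write $U=\Res_Y(F,P)$ and $V=\Res_X(F,P)$.

\begin{lemma}\label{lem:loj}
Given rational numbers $M\ge1$ and $0<r\le1$, we can compute within complexity $\Ot(d^3)$ a rational $\epsilon>0$ such that every $q\in\C^2$ with $F(q)=0$, $\|q\|\le M$ and $|P(q)|\le\epsilon$ is at distance at most $r$ from a common zero of $F$ and $P$.
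\end{lemma}

\begin{proof}{Proof.}
Let $D=n^2$, which bounds $\deg U$ and $\deg V$. Let $c$ be $1$ plus the sum of the absolute values of the coefficients of $F$ and $P$, and set
$$\Gamma=\big(2nc(M+1)^n\big)^{2n},\qquad
\epsilon=\frac{\min\{|\lc U|,|\lc V|\}}{2\Gamma}\Big(\frac r{2D+2}\Big)^D.$$
In the identity $U=AF+BP$, the cofactor $B$ is the determinant of the Sylvester matrix with one column replaced by zeros and powers $Y^j$, $j<n$. The same holds for $V$ with $X$ in place of $Y$. Therefore, $|U(x)|$ and $|V(y)|$ are at most $\Gamma|P(x,y)|$ whenever $F(x,y)=0$ and $\|(x,y)\|\le M+1$.

Let $q=(x_0,y_0)$ be as in the statement. Consider the circles with center $x_0$ and radii $jr/(D+1)$, $1\le j\le D+1$. A root of $U$ is at distance less than $r/(2D+2)$ from at most one of them. So $|U|\ge2\Gamma\epsilon$ on one of these circles. Choose likewise a circle around $y_0$ for $V$, and let $\mathcal D$ be the closed bidisc that the two circles define. Then $|P|\ge2\epsilon$ on $\{F=0\}\cap\partial\mathcal D$.

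It follows that the minimum of $|P|$ on $\{F=0\}\cap\mathcal D$ is attained in the interior of $\mathcal D$. Suppose that it is not zero. By the minimum modulus principle on a local branch of the curve, $P$ is constant on an irreducible component through that point. This component is connected and unbounded, so it meets $\partial\mathcal D$, a contradiction.
\end{proof}

The following is the usual parametrization by subresultants (see \cite{GE96}), with a choice of linear form that requires no search for a separating one.

\begin{lemma}\label{lem:rur}
Assume that the Jacobian determinant of $F$ and $P$ is nonzero at all their common complex zeros. Within complexity $\Ot(d^3)$, we can compute $\chi,\xi,\upsilon\in\Q[T]$ of degree $O(d^2)$ such that $t\mapsto(\xi(t),\upsilon(t))$ is a bijection from the real roots of $\chi$ onto the common real zeros. For $G\in\Q[X,Y]$ of degree $O(d)$, the remainder of $G(\xi,\upsilon)$ modulo $\chi$ is obtained within the same complexity.
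\end{lemma}

\begin{proof}{Proof.}
Among the numbers $2\mu(U)\mu(V)+j$, $1\le j\le2n+1$, choose $\lambda$ such that the forms of highest degree of $F$ and $P$ do not vanish at $(-\lambda,1)$. If $T=X+\lambda Y$ takes the same value at two common zeros, their ordinates differ by less than $1/\mu(V)$, so the zeros coincide.

The polynomials $F(T-\lambda Y,Y)$ and $P(T-\lambda Y,Y)$ have constant leading coefficients in $Y$. Let $\chi$ be the square-free part of their resultant. Let $s_1(T)Y+s_0(T)$ be their first subresultant or, if one of the two polynomials has degree $1$ in $Y$, that polynomial. At a root of $\chi$, the two polynomials have exactly one common root. It is a simple root of their gcd, since the Jacobian does not vanish. Hence $s_1$ is invertible modulo $\chi$, and we take $\upsilon=-s_0/s_1$ modulo $\chi$ and $\xi=T-\lambda\upsilon$. Finally, Horner's rule evaluates $G(T-\lambda Y,Y)$ at $Y=\upsilon$ with $O(d)$ operations modulo $\chi$.
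\end{proof}

\section{Monotone arcs and zero counting for $E$-polynomials}\label{sec:arcs}

Let $f(x)=F(x,e^{h(x)})$ be as in Theorem \ref{mainThm}. We first reduce the problem to a bounded interval. An explicit bound for the zeros appears in \cite{BJS16}; we need one of the following form.

\begin{lemma}\label{lem:bound}
If $R^{-1}\le|c|\le R$ for every nonzero coefficient $c$ of $F$ and $h$, every real zero $x$ of $f$ satisfies $|x|\le4R^2(d+2)^2$.
\end{lemma}

\begin{proof}{Proof.}
We may assume that $|x|\ge4R^2$. If $p$ is $h$ or a nonzero coefficient of $F\in\Q[X][Y]$, then
$$|x|^{\deg p}/(2R)\le|p(x)|\le2R|x|^{\deg p}.$$
Cauchy's bound for $F(x,Y)$ and for its reciprocal polynomial gives $e^{|h(x)|}\le1+4R^2|x|^d\le|x|^{d+2}$. Thus $|x|/(2R)\le|h(x)|\le(d+2)\ln|x|\le(d+2)\sqrt{|x|}$.
\end{proof}

From now on, $I=[a,b]$ with $a,b\in\Q$.

\begin{definition}
A polynomial in $\Q[X,Y]$ is \emph{reduced} if it is square-free, has no nonconstant factor in $\Q[X]$, and is divisible neither by $Y$ nor by $Y-1$. For a reduced $F$, let
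$$Z(F,h)=\#\{x\in(a,b): h(x)<0,\ F(x,e^{h(x)})=0\}.$$
\end{definition}

If $F$ is reduced, $F(x,Y)$ is not the zero polynomial for any $x$. By Lindemann's theorem, the zeros counted by $Z(F,h)$ are therefore transcendental.

\begin{lemma}\label{lem:red}
Write $F=c(X)Y^i(Y-1)^jF_1$, where $c$ is the gcd of the coefficients of $F\in\Q[X][Y]$ and $i,j$ are maximal. Let $F_0$ be the square-free part of $F_1$ and $F_0^*=Y^{\deg_YF_0}F_0(X,1/Y)$. Then $F_0$ and $F_0^*$ are reduced, and the number of zeros of $f$ in $I$ is
$$\#\{\text{roots of }c\cdot\gcd(h,F(X,1))\text{ in }I\}+Z(F_0,h)+Z(F_0^*,-h).$$
\end{lemma}

\begin{proof}{Proof.}
Both polynomials are reduced by construction. The zeros of $f$ with $h(x)=0$ are the roots of the gcd, and every root of $c$ is a zero of $f$. The remaining zeros are zeros of $F_0(x,e^{h(x)})$ with $h(x)\ne0$. All zeros of the latter kind are transcendental, so they are neither endpoints nor roots of $c$. They are counted by the last two terms, according to the sign of $h(x)$.
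\end{proof}

In the rest of this section, $F$ is reduced and nonconstant, and $a<b$.

\begin{notation}\label{not:KJ}
Let $\Omega=(a,b)\times(0,1)$ and $\psi(x,y)=\ln y-h(x)$. Fix a rational $a'<a$ which is not a root of the leading coefficient of $F\in\Q[X][Y]$, and set
\begin{align*}
\widetilde F&=F_X+h'YF_Y,\\
K&=(X-a')(X-a)(b-X)\,Y(1-Y)\,\widetilde F,\\
J&=F_YK_X-F_XK_Y.
\end{align*}
Let $\W\subset\C^2$ be the set of common zeros of $F$ and $KJ$.
\end{notation}

The polynomial $K$ vanishes on $\partial\Omega$ and has the sign of $\widetilde F$ in $\Omega$.

\begin{lemma}\label{lem:coprime}
The polynomials $F$ and $KJ$ are coprime. Hence $\W$ is a finite set of points with algebraic coordinates.
\end{lemma}

\begin{proof}{Proof.}
Consider an irreducible component of the complex curve $F=0$. Near a general point, it is the graph of an algebraic function $y(x)\not\equiv0,1$, and $F_Y\ne0$. On this graph,
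$$\widetilde F=F_Y\cdot(h'y-y'),\qquad J=F_Y\cdot\frac{d}{dx}K(x,y(x)).$$
The nonzero solutions of $y'=h'y$ are not algebraic, so $K$ does not vanish identically on the component. But $K$ has a zero on it, since the component meets the line $X=a'$. So $K$ is not constant on the component, and $J$ does not vanish identically on it either.
\end{proof}

\begin{definition}\label{def:adm}
A number $M\ge2$ is \emph{admissible} if:
\begin{enumerate}
\item the points of $\W\cup\overline\Omega$ have norm at most $M$, and distinct points of $\W$ are at distance at least $1/M$;
\item for $(x,y)\in\W$, each of $y$, $y-1$ and $h(x)$ is zero or has absolute value at least $1/M$;
\item $|h'|\le M$ on $[a,b]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:formula}
Let $M$ be admissible, let $0<r\le1/(8M^2)$, and let $\epsilon$ be given by Lemma \ref{lem:loj} for $P=K$. Split the set $\QQ=\{q\in\Omega:F(q)=0,\ K(q)^2=\epsilon^2\}$ into
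$$\QQ_0=\Big\{(x,y)\in\QQ:y<\frac1{2M}\Big\},\qquad
\QQ_1=\Big\{(x,y)\in\QQ:(y-1)^2+h(x)^2<\frac1{4M^2}\Big\}$$
and $\QQ_2=\QQ\setminus(\QQ_0\cup\QQ_1)$. Then:
\begin{enumerate}
\item[i)] The Jacobian determinant of $F$ and $K^2-\epsilon^2$ is nonzero at all their common complex zeros.
\item[ii)] Every $q\in\QQ$ is at distance at most $r$ from a unique $p_q\in\W$, and $p_q\in\overline\Omega$. If $q\in\QQ_2$, then $\psi(p_q)$ is defined and nonzero, and $|\psi(q)-\psi(p_q)|\le3Mr$.
\item[iii)] We have
\begin{equation}\label{eq:formula}
2Z(F,h)=\sum_{q\in\QQ_2}\sign J(q)\,\sign\psi(p_q)-\sum_{q\in\QQ_0}\sign J(q)-\#\QQ_1 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}{Proof.}
A point of $\W$ with $0<|K|\le\epsilon$ would be within distance $r<1/M$ of a different point of $\W$, which is impossible. Therefore,
\begin{equation}\label{eq:nocrit}
J\ne0\ \text{ at every point of $\C^2$ with $F=0$ and $0<|K|\le\epsilon$.}
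\end{equation}
This proves i), since the Jacobian determinant is $\pm2KJ$.

\emph{The arcs.} Let $C=\{q\in\Omega:F(q)=0,\ K(q)\ne0\}$. The gradient of $F$ does not vanish on $C$, because $\widetilde F$ does not. So $C$ is a smooth semialgebraic curve, and $\partial=F_Y\partial_X-F_X\partial_Y$ is a nowhere vanishing tangent field. We have
\begin{equation}\label{eq:der}
\partial\psi=-\widetilde F/y,\qquad \partial K=J.
\end{equation}
Hence $\psi$ is strictly monotone on each of the finitely many components of $C$, and these are open arcs. Being bounded and semialgebraic, an arc has a limit point at each of its two ends. Such a point is not in $C$, so it is a common zero of $F$ and $K$ in $\overline\Omega$.

Orient each arc by increasing $\psi$. For an end of an arc, put $o=1$ if it is the final end and $o=-1$ if it is the initial one, and let $s=\pm1$ be the sign of $\psi$ on the arc near that end. An arc contains one zero of $\psi$ if $s=o$ at both ends. Otherwise it contains none, and $s$ is the same at both ends. The points $(x,e^{h(x)})$ counted by $Z(F,h)$ are not algebraic, so they lie on $C$. Consequently,
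\begin{equation}\label{eq:ends}
2Z(F,h)=\sum_{\text{ends}}o\,s.
\end{equation}

\emph{The ends correspond to the points of $\QQ$.} On an arc, $|K|$ is positive and tends to $0$ at both ends. By (\ref{eq:nocrit}), its critical values exceed $\epsilon$. So the part of the arc where $|K|\le\epsilon$ consists of two disjoint subarcs, one at each end. On each of them $|K|$ is strictly monotone, and each contains exactly one point of $\QQ$. This gives a bijection between the ends and $\QQ$.

By (\ref{eq:der}), the orientation is that of the field $-\sign(K)\,\partial$, and the derivative of $|K|$ along this field is $-J$. As $|K|$ decreases on the final subarc and increases on the initial one, the end corresponding to $q$ has $o=\sign J(q)$.

The subarc containing $q$ is connected, and it is covered by the closed balls of radius $r$ centered at the points of $\W$. These balls are disjoint. So the subarc lies in one of them, whose center $p_q$ must be the limit point of that end.

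\emph{The signs.} Write $p_q=(x_0,y_0)$. The values of $y$ and $h(x)$ at $q$ and at $p_q$ differ by at most $Mr\le1/(8M)$. By condition 2 of Definition \ref{def:adm}, $q\in\QQ_0$ if and only if $y_0=0$, and $q\in\QQ_1$ if and only if $y_0=1$ and $h(x_0)=0$.

In the first case, $\psi$ tends to $-\infty$ at the end, so $s=-1$. In the second case, $\psi$ tends to $0$ monotonically, so $s=-o$. If $q\in\QQ_2$, then $y_0\ge1/M$, and $\psi(p_q)\ne0$ by Lindemann's theorem; thus $s=\sign\psi(p_q)$. In this case both ordinates are at least $1/(2M)$, which gives $|\psi(q)-\psi(p_q)|\le2Mr+Mr$. This proves ii), and iii) follows from (\ref{eq:ends}).
\end{proof}

\section{Algorithmic approach}\label{sec:algorithm}

\subsection{Approximation of the logarithm}

To treat all the points of $\QQ_2$ at once, we need an approximation of the logarithm whose evaluation involves no branching. We derive it from the classical quadratic transformation of theta functions, which also underlies the computation of logarithms by the arithmetic-geometric mean (see \cite{Bre76} and \cite{BB87}).

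\begin{lemma}\label{lem:log}
There is a power of two $N_0\ge2$ such that, for every power of two $N\ge N_0$, there are $L_1,L_2\in\Q[Y]$ with
$$L_2(y)>0\quad\text{and}\quad\Big|\frac{L_1(y)}{L_2(y)}-\ln y\Big|\le2^{-N}\qquad\text{for }2^{-N}\le y\le1,$$
which are obtained from $Y$ and rational constants by $O(\log N)$ additions and multiplications. Suitable constants can be produced from $1$ within complexity $O(\log^2N)$. In the bit model, suitable constants and the resulting polynomials can be computed in time $N^{O(1)}$.
\end{lemma}

\begin{proof}{Proof.}
For $\tau>0$, $u\in\R$ and $i\in\{0,1\}$, let $\vartheta_i(u,\tau)=\sum_{\ell\in\Z+i/2}e^{-\tau\ell^2+2\ell u}$. Indexing the double sums by the sum and the difference of the two indices, we get
\begin{align*}
\vartheta_0(u,\tau)^2+\vartheta_1(u,\tau)^2&=\vartheta_0(u,\tau/2)\,\vartheta_0(0,\tau/2),\\
2\,\vartheta_0(u,\tau)\,\vartheta_1(u,\tau)&=\vartheta_1(u,\tau/2)\,\vartheta_1(0,\tau/2).
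\end{align*}
Let $n=6+2\log N$ and $\tau_j=2^{6-j}N\ln2$, so that $\tau_n=(\ln2)/N$. Put
$$\alpha_j=\frac{\vartheta_0(u,\tau_j)}{\vartheta_0(0,\tau_j)},\qquad
\beta_j=\frac{\vartheta_1(u,\tau_j)}{\vartheta_1(0,\tau_j)},\qquad
k_j=\frac{\vartheta_1(0,\tau_j)^2}{\vartheta_0(0,\tau_j)^2}.$$
The two identities give
$$\alpha_{j+1}=\frac{\alpha_j^2+k_j\beta_j^2}{1+k_j},\qquad\beta_{j+1}=\alpha_j\beta_j,\qquad k_{j+1}=\frac{2\sqrt{k_j}}{1+k_j}.$$

Let $y=e^u\in[2^{-N},2]$. Since $e^{-\tau_0}=2^{-64N}$, the first terms of the series show that $\alpha_0$, $\beta_0$ and $k_0$ are equal to $1$, $(y+y^{-1})/2$ and $2^{2-32N}$ respectively, up to factors $1+O(2^{-62N})$. On the other hand, Poisson summation gives
$$\vartheta_0(u,\tau)=e^{u^2/\tau}\sqrt{\pi/\tau}\,\sum_{\ell\in\Z}e^{-\pi^2\ell^2/\tau}\cos(2\pi\ell u/\tau).$$
As $\pi^2/(\ln2)^2>20$, it follows that $\ln\alpha_n=u^2/\tau_n+O(2^{-20N})$.

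Take rational numbers $\kappa_j>0$ with $|\ln(\kappa_j/k_j)|\le2^{-30N}$, and define
$$A_0=2Y,\quad B_0=1+Y^2,\qquad A_{j+1}=\frac{A_j^2+\kappa_jB_j^2}{1+\kappa_j},\quad B_{j+1}=A_jB_j.$$
Let $e_j$ be the larger of the absolute values of the logarithms of $A_j(y)/((2y)^{2^j}\alpha_j)$ and $B_j(y)/((2y)^{2^j}\beta_j)$. All the terms in the recurrences are positive, so $e_{j+1}\le2e_j+2^{1-30N}$. Hence $e_n=O(N^22^{-30N})$, and $g(y)=A_n(y)/(2y)^{2^n}$ satisfies
$$\ln g(y)=u^2/\tau_n+O(2^{-20N}).$$

Now let $\delta=2^{-2N}$, $\rho=1+\delta$ and $2^{-N}\le y\le1$. Since $|u|\le N$ and $1/\tau_n=O(N)$, we obtain
$$\frac{g(\rho y)}{g(y)}-1=\frac{2\delta}{\tau_n}\big(u+O(N^3\delta)\big),\qquad g(\rho)-1=\frac{\delta^2}{\tau_n}\big(1+O(\delta)\big).$$
Therefore, the polynomials
$$L_1=\frac{\delta}{2(g(\rho)-1)}\big(\rho^{-2^n}A_n(\rho Y)-A_n(Y)\big),\qquad L_2=A_n(Y)$$
satisfy $L_1(y)/L_2(y)=u+O(N^32^{-2N})$. The error is at most $2^{-N}$ for large $N$, and the evaluation takes $O(n)$ operations.

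It remains to produce the $\kappa_j$. Start with $\kappa_0=2^{2-32N}$, and let $\kappa_{j+1}$ approximate $2\sqrt{\kappa_j}/(1+\kappa_j)$ with relative error at most $2^{-31N}$. In logarithmic coordinates, the map $k\mapsto2\sqrt k/(1+k)$ has derivative at most $1/2$ in absolute value, so the required accuracy is reached. All the $\kappa_j$ lie in $[2^{-32N},2]$. Each square root is located up to a factor $2$ by a binary search on the exponent and then refined by Newton's iteration, in $O(\log N)$ operations. In the bit model, we round to $O(N)$ bits. Then $A_n$ has degree $O(N^2)$ and coefficients of bit size $N^{O(1)}$.
\end{proof}

\subsection{Zero counting}

By Lemma \ref{lem:red}, the essential task is the computation of $Z(F,h)$. The following algorithm raises its precision until all the signs in (\ref{eq:formula}) are certified, so it needs no bound for the height of its input.

\bigskip

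\noindent\hrulefill

\smallskip

\noindent\textbf{Algorithm \texttt{ArcCounting}}

\medskip

\noindent INPUT: A nonconstant reduced polynomial $F\in\Q[X,Y]$, a nonconstant $h\in\Q[X]$ and rational numbers $a<b$.

\smallskip

\noindent OUTPUT: $Z(F,h)$.

\begin{enumerate}
\item Compute $K$, $J$ and an admissible $M\in\Q$. Let $N=N_0$, and replace $N$ by $N^2$ until $2^N\ge8M^2$.
\item Let $r=2^{-N}$. Compute $\epsilon$ by Lemma \ref{lem:loj} with $P=K$.
\item Compute $\chi,\xi,\upsilon$ by Lemma \ref{lem:rur} with $P=K^2-\epsilon^2$.
\item With $L_1,L_2$ as in Lemma \ref{lem:log}, let $G_\pm=L_1(Y)-(h(X)\pm4Mr)L_2(Y)$. Compute $G_\pm(\xi,\upsilon)$ modulo $\chi$.
\item If $G_+(q)\le0\le G_-(q)$ for some $q\in\QQ_2$, replace $N$ by $N^2$ and go to Step 2.
\item Return $\displaystyle\frac12\Big(\sum_{q\in\QQ_2}\sign\big(J(q)G_+(q)\big)-\sum_{q\in\QQ_0}\sign J(q)-\#\QQ_1\Big)$.
\end{enumerate}

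\noindent\hrulefill

\bigskip

\emph{Proof of correctness and complexity analysis:}

\medskip

Lemma \ref{lem:rur} applies in Step 3 by Theorem \ref{thm:formula} i), which also implies that $F$ and $K^2-\epsilon^2$ are coprime. Let $q=(x,y)\in\QQ_2$ and $v=L_1(y)/L_2(y)-h(x)$. Since $y\ge1/(2M)\ge2^{-N}$, Lemma \ref{lem:log} and Theorem \ref{thm:formula} ii) give
\begin{equation}\label{eq:approx}
|v-\psi(p_q)|\le r+3Mr\le4Mr.
\end{equation}
The condition in Step 5 means that $|v|\le4Mr$. If it fails, then $G_+(q)$, $v$ and $\psi(p_q)$ have the same sign. So the output is correct by (\ref{eq:formula}).

Assume that $\deg F\le2d$, $\deg h\le d$, and that the input has bit size $(d\log H)^{O(1)}$.

\begin{description}
\item[Step 1.] We find $a'$ among $a-1,\dots,a-2d-1$. Let $U=\Res_Y(F,KJ)$, $V=\Res_X(F,KJ)$, $\mu_1=\mu(hU)$ and $\mu_2=\mu(Y(Y-1)V)$. If $U(x)=0$ and $h(x)\ne0$, then $|h(x)|\ge|\lc h|\,\mu_1^{-d}$. So, for $h=\sum h_iX^i$ and $R=\max\{2,|a|,|b|\}$, the number
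$$M=\max\Big\{R,\ \mu_1,\ \mu_2,\ \mu_1^d/|\lc h|,\ \sum_i i|h_i|R^{i-1}\Big\}$$
is admissible. It is computed within complexity $\Ot(d^3)$, and $U$, $V$ and $M$ have bit size $(d\log H)^{O(1)}$. Each power $2^N$ costs $\log N$ squarings.

\item[Steps 2 and 3.] These steps have complexity $\Ot(d^3)+O(\log N)$.

\item[Step 4.] We do not expand $L_1$ and $L_2$. We perform the $O(\log N)$ operations of Lemma \ref{lem:log} in $\Q[T]/(\chi)$, starting from $\upsilon$. Each costs $\Ot(d^2)$. Together with the evaluation of $h(\xi)$, the complexity is $\Ot(d^3+d^2\log N)$.

\item[Steps 5 and 6.] The sets $\QQ_i$ are cut out of the real solutions of $F=K^2-\epsilon^2=0$ by sign conditions on six polynomials of degree $O(d)$. We substitute $(\xi,\upsilon)$ in these polynomials and in $J$, modulo $\chi$. Both steps then amount to counting real roots of $\chi$ under sign conditions on nine polynomials. The complexity is $\Ot(d^3)$.
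\end{description}

We now bound the last value $N^*$ of $N$. Let $q\in\QQ_2$ and $p_q=(x_0,y_0)$. If $y_0=1$, then $|\psi(p_q)|=|h(x_0)|\ge1/M$. Otherwise, we apply (\ref{eq:NW}) with $\alpha=y_0$ and $\beta=h(x_0)$. As $x_0$ and $y_0$ are roots of $U$ and $V$, we have $D=O(d^4)$ and $w=(d\log H)^{O(1)}$. In both cases,
$$|\psi(p_q)|\ge2^{-(d\log H)^{O(1)}},$$
with a bound that does not depend on $N$. By (\ref{eq:approx}), Step 6 is reached as soon as $8M2^{-N}$ is below this bound. Thus $N^*=(d\log H)^{O(1)}$, and $\ell=\log N^*$ is $O(\log d+\log\log H)$.

The value of $\log N$ doubles at each pass. So there are at most $1+\log\ell$ passes, and the values of $\log N$ add up to at most $2\ell$. Since $\log\ell\le\log d+\ell/d$, the total complexity is
$$\Ot\big(d^3(1+\log\ell)+d^2\ell\big)=\Ot(d^3+d^2\log\log H).$$
In the bit model, each pass applies a bounded number of polynomial time procedures to data of size $(dN\log H)^{O(1)}$. We have proved:

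\begin{proposition}\label{prop:arc}
On inputs of degree $O(d)$ and bit size $(d\log H)^{O(1)}$, Algorithm \texttt{ArcCounting} computes $Z(F,h)$ within complexity $\Ot(d^3+d^2\log\log H)$. Its steps can be carried out with $(d\log H)^{O(1)}$ bit operations.
\end{proposition}

\begin{proof}{Proof of Theorem \ref{mainThm}.}
If $I=\R$, replace it by the interval given by Lemma \ref{lem:bound}, with the least possible $R$. Compute the polynomials $c$, $F_0$ and $F_0^*$ of Lemma \ref{lem:red} and the first term of the formula in that lemma. This has complexity $\Ot(d^3)$ and takes polynomial time. The other two terms vanish if $a=b$ or $F_0$ is constant. Otherwise, they are given by Proposition \ref{prop:arc}, since $F_0$ and $F_0^*$ have degree at most $2d$ and bit size $(d\log H)^{O(1)}$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:log}, the constants for all the passes can be produced from $1$ with $O(\ell^2)=O((\log d+\log\log H)^2)$ operations, as stated in the Introduction.
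\end{remark}

\section{Lower bounds}\label{sec:lower}

For $x\in\R^m$, we write $e^x=(e^{x_1},\dots,e^{x_m})$. A real polynomial is \emph{normalized} if the largest absolute value of its coefficients is $1$. If $Q$ is a normalized polynomial of degree at most $t$ in $2m$ variables, $x\in[0,1]^m$ and $y,y'\in[0,3]^m$, then
\begin{equation}\label{eq:lip}
|Q(x,y)-Q(x,y')|\le(t+1)^{2m+1}3^t\sum_i|y_i-y_i'|.
\end{equation}

In a computation tree, we write the value computed or tested at a node as a quotient of two polynomials in the inputs, using the rules for fractions without cancellation. We call them the numerator and the denominator of the node. In the first $T$ levels there are fewer than $3^T/2$ nodes, and these polynomials have degree at most $2^T$.

From a fast algorithm we will extract a polynomial $Q$ of low degree such that $Q(x,e^x)$ is very small at many points. We first show that no such polynomial exists.

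\subsection{Small values of exponential polynomials}

\begin{lemma}\label{lem:small}
For positive integers $t,q$ and $n=(t+1)^2$, there is $\omega=\omega(t,q)\in(0,1)$, with $\ln(1/\omega)=O(t^4+t^2\ln q)$, that has the following property. Let $E_1,\dots,E_m\subset[0,1]\cap\frac1q\Z$ have $S$ elements each, and let $Q$ be a normalized polynomial of degree at most $t$ in $2m$ variables. Then $|Q(x,e^x)|<\omega^m$ holds for a fraction at most $m2^n/S$ of the points $x\in E_1\times\dots\times E_m$.
\end{lemma}

\begin{proof}{Proof.}
Let $w=2(t+1)^n(t+1)!$ and $\omega=\frac12w^{-t}(2qe^t)^{-n}$. Assume first that $m=1$. Write $g(x)=Q(x,e^x)=\sum_jp_j(x)e^{jx}$ with $p_j=\sum_ic_{ij}X^i$, and let $D=d/dx$.

Choose $(i,j)$ that maximizes $|c_{ij}|w^i$. Then $|c_{ij}|\ge w^{-t}$, and $|c_{i'j}|\le|c_{ij}|/w$ for $i'>i$. The operator
$$\mathcal L=(D-j)^i\prod_{0\le j'\le t,\ j'\ne j}(D-j')^{t+1}$$
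has fewer than $n$ factors, and $e^{-jx}\mathcal Lg=R(D)\,p_j^{(i)}$, where $R(D)=\prod_{j'\ne j}(D+j-j')^{t+1}$. The constant term of $R$ is a nonzero integer, and the absolute values of its coefficients add up to at most $(t+1)^n$. On $[0,1]$, the term $c_{ij}X^i$ of $p_j$ contributes at least $|c_{ij}|$ in absolute value. The lower terms contribute nothing, and the higher ones at most $t\,(t+1)^n\,t!\,|c_{ij}|/w\le|c_{ij}|/2$. Hence
\begin{equation}\label{eq:Lg}
|\mathcal Lg|\ge w^{-t}/2\quad\text{on }[0,1].
\end{equation}

Suppose that $|g|<\omega$ at $2^n$ points of $[0,1]$ with mutual distances at least $1/q$. Group them in consecutive pairs, and apply the mean value theorem to $e^{-j'x}g$ on each pair, for a given $0\le j'\le t$. We get $2^{n-1}$ points, again with mutual distances at least $1/q$, at which $|(D-j')g|<2qe^t\omega$. Repeating this for each factor of $\mathcal L$, we find a point where $|\mathcal Lg|<(2qe^t)^n\omega$. This contradicts (\ref{eq:Lg}).

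For $m>1$, regard $Q$ as a polynomial in $X_m,Y_m$. One of its coefficients is normalized. By induction, the value of this coefficient is at least $\omega^{m-1}$ in absolute value outside a fraction $(m-1)2^n/S$ of $E_1\times\dots\times E_{m-1}$. At each of the remaining points, apply the case $m=1$.
\end{proof}

\subsection{Dependence on the height}

\begin{proof}{Proof of Theorem \ref{lowerThm} i).}
For positive integers $q$ and $B$, let $F_{x,y}=qB\,(Y-y(X+1-x))$. The line $Y=e^x(X+1-x)$ is tangent to the graph of the exponential. By convexity, $F_{x,y}(s,e^s)$ has two real zeros if $y>e^x$, and none if $0<y<e^x$. If $x\in[0,1]\cap\frac1q\Z$ and $y\in[1,3]\cap\frac1B\Z$, then $F_{x,y}$ has integer coefficients and height at most $3qB$.

Precede the algorithm by the computation of $F_{x,y}$ from $(x,y)$. Let $T$ be its worst-case complexity on the inputs in the statement, plus the bounded number of added steps. Take $t=2^{T+1}$, $n=(t+1)^2$ and $q=2^n3^T$, and let $B$ be the least integer greater than $(t+1)^33^t/\omega(t,q)$.

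Suppose that $3qB\le H$. For $x\in\{1/q,2/q,\dots,1\}$, let $y^-<e^x<y^+$ be consecutive multiples of $1/B$. The inputs $(x,y^-)$ and $(x,y^+)$ have different answers, so their paths separate at some test. The product $Q$ of the numerator and the denominator of this node has different signs at the two inputs. So $Q$ is not the zero polynomial, and it vanishes on the segment joining them. After normalizing $Q$, we get $|Q(x,e^x)|<\omega$ from (\ref{eq:lip}). Some node occurs for more than $2^n$ values of $x$, which contradicts Lemma \ref{lem:small}.

Therefore $\log H<\log(3qB)=O(t^4)$, that is, $\log\log H\le4T+O(1)$.
\end{proof}

\subsection{Dependence on the degree}

Let $d\ge4$, $k=\lfloor d/4\rfloor$ and $m=k^2\ge d^2/64$. A single $E$-polynomial of degree $d$ can encode $m$ independent comparisons:

\begin{lemma}\label{lem:embed}
There are $\zeta\in(0,1)^m$, an open box $\mathcal B\subset(0,1)^m\times(0,3)^m$ containing $(\zeta,e^\zeta)$, and a polynomial $F_{x,y}(X,Y)$ of degree at most $d$, with coefficients in $\Q(x_1,\dots,x_m,y_1,\dots,y_m)$ having no poles on $\mathcal B$, with the following property. If $(x,y)\in\mathcal B$ and $y_i\ne e^{x_i}$ for all $i$, then $F_{x,y}(s,e^s)$ has exactly $2\,\#\{i:y_i>e^{x_i}\}$ zeros in $[0,1]$.
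\end{lemma}

\begin{proof}{Proof.}
Consider the following linear system for a polynomial $F$ of degree at most $d$:
\begin{equation}\label{eq:jets}
F(x_i,y_i)=0,\qquad F_X(x_i,y_i)=-y_i,\qquad F_Y(x_i,y_i)=1\qquad(1\le i\le m).
\end{equation}
If the points form a $k\times k$ grid, its matrix has rank $3m$, by Hermite interpolation of degree $2k-1$ in each variable. So some minor of size $3m$ is a nonzero polynomial in $(x,y)$. The functions $x_i$, $e^{x_i}$ are algebraically independent, so this minor is nonzero at some $(\zeta,e^\zeta)$ with distinct $\zeta_i\in(0,1)$. Let $G$ be a real solution of (\ref{eq:jets}) at this point. Then $G(s,e^s)$ vanishes to order at least $2$ at each $\zeta_i$.

Let $A$ be a nonzero real combination of the $m+1$ monomials $X^k$ and $X^iY^j$, $0\le i,j<k$, that vanishes at all the points $(\zeta_i,e^{\zeta_i})$. A nonzero function $\sum_jp_j(s)e^{js}$ has fewer than $\sum_j(\deg p_j+1)$ real zeros, counted with multiplicity (see \cite[Part V, Problem 75]{PS}). So the $\zeta_i$ are the only zeros of $A(s,e^s)$, and they are simple. It follows that $G(s,e^s)/A(s,e^s)^2$ is bounded on $[0,1]$.

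For large $\lambda$, the polynomial $F_0=G+\lambda A^2$ has degree at most $d$ and solves (\ref{eq:jets}) at $(\zeta,e^\zeta)$. Moreover, there are disjoint closed intervals $I_i\subset(0,1)$, centered at the $\zeta_i$, such that $f(s)=F_0(s,e^s)$ satisfies
\begin{equation}\label{eq:open}
f''>0\text{ on each }I_i,\qquad f>0\text{ on }[0,1]\setminus\textstyle\bigcup_i\operatorname{int}(I_i).
\end{equation}

Replace the coefficients of $F_0$ that do not correspond to columns of the chosen minor by close rational numbers. Define $F_{x,y}$ by solving (\ref{eq:jets}) for the other $3m$ coefficients. By continuity, $f(s)=F_{x,y}(s,e^s)$ satisfies (\ref{eq:open}) uniformly for $(x,y)$ in a small box around $(\zeta,e^\zeta)$.

Put $z_i=e^{x_i}-y_i$. By (\ref{eq:jets}), $f(x_i)=z_i+O(z_i^2)$ and $f'(x_i)=O(z_i)$. By uniform convexity, $\min_{I_i}f=z_i+O(z_i^2)$. After shrinking the box, $f$ has two zeros in $I_i$ if $z_i<0$, and none if $z_i>0$.
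\end{proof}

We use three known results.
\begin{itemize}
\item If a polynomial is computed with $T$ ring operations, then it is computed together with all its first partial derivatives with $O(T)$ ring operations (\cite{BS83}).
\item A complex variety defined by $T$ equations of degree at most $2$ and by any number of linear equations has degree at most $2^T$, and so does the closure of its image under a linear projection (\cite{Hei83}).
\item If a complex affine variety $V$ has pure dimension $m$, the restrictions to $V$ of the polynomials of degree at most $t$ span a space of dimension at most $\deg(V)\binom{t+m}{m}$ (\cite{Cha89}).
\end{itemize}

\begin{proof}{Proof of Theorem \ref{lowerThm} ii).}
We write $C_d$ for various constants that depend only on $d$. Precede the algorithm by the computation of the polynomial $F_{x,y}$ of Lemma \ref{lem:embed}. Let $T$ be its worst-case complexity on inputs of height at most $H$, plus the $C_d$ added steps.

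\emph{Parameters.} With an absolute constant $c_1\ge1$ specified below, let
$$t=\lceil2m\,2^{c_1T/m}\rceil,\qquad n=(t+1)^2,\qquad\Delta=6^T,\qquad S=4m2^n\Delta.$$
Fix a closed cube around $\zeta$ on which $(x,e^x)\in\mathcal B$. For some $q\le C_dS$, it contains a product $E$ of $m$ sets, each consisting of $S$ multiples of $1/q$. Let $\omega=\omega(t,q)$. Let $B$ be the least positive integer such that $\eta=(\Delta+1)/B$ satisfies
\begin{equation}\label{eq:eta}
2m\eta\,(t+1)^{2m+1}3^t<\omega^m
\end{equation}
and $\{x\}\times(e^x+[0,2m\eta]^m)\subset\mathcal B$ for all $x$ in the cube. As $T\le mt$, we have $\log(qB)\le C_dt^4$. If $(x,y)\in\mathcal B$, $x\in E$ and $y\in(\frac1B\Z)^m$, the height of $F_{x,y}$ is at most $(3qB)^{C_d}$.

We claim that this last number exceeds $H$. The theorem follows, since then $\log H\le C_dt^4$, that is, $\log\log H\le4c_1T/m+C_d$. So suppose that all these inputs have height at most $H$.

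\emph{A path followed by many inputs.} Let $\Pi$ be the product of all the numerators and denominators in the first $T$ levels that are not identically zero. Its degree is at most $\Delta$. A nonzero polynomial in $x$ of degree at most $\Delta$ vanishes on a fraction at most $\Delta/S$ of $E$. Hence $\Pi(x,\cdot)\not\equiv0$ for at least half of the points $x\in E$. For each of these, we can choose $y(x)$ with $\Pi(x,y(x))\ne0$, where $y_i(x)$ is one of the $\Delta+1$ smallest multiples of $1/B$ greater than $e^{x_i}$. Then $0<y_i(x)-e^{x_i}\le\eta$, and the answer at $(x,y(x))$ is $2m$.

There are at most $3^T$ paths for these inputs. So one path is followed by $(x,y(x))$ for all $x$ in a set $E'\subset E$ with $\#E'\ge\frac12\,3^{-T}\#E$. Let $P$ be the product of the numerators and denominators on this path that are not identically zero. It is computed with $O(T)$ ring operations.

\emph{Critical points near the graph of the exponential.} Fix $x\in E'$, and let $\mathcal C$ be the connected component of $\mathcal B\setminus\{P=0\}$ that contains $(x,y(x))$. Every rational point of $\mathcal C$ follows the same path and gets the answer $2m$. The algorithm is correct on all rational inputs. So, by Lemma \ref{lem:embed} and density, every $(x',y')\in\mathcal C$ satisfies $y_i'\ge e^{x_i'}$ for all $i$.

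Put $\sigma(y)=\sum_i(y_i-e^{x_i})$ and
$$\mathcal D_x=\{y:(x,y)\in\mathcal C,\ \sigma(y)<2m\eta\}.$$
This open set is contained in $e^x+[0,2m\eta]^m$. At each of its boundary points, $P(x,y)=0$ or $\sigma(y)=2m\eta$. On the other hand, $P(x,y(x))\ne0$ and $\sigma(y(x))\le m\eta$. Hence, if $\lambda$ is large and $\gamma\in[\lambda,\lambda+1]^m$, the function $|P(x,y)|\,e^{-\gamma\cdot y}$ attains its maximum over $\overline{\mathcal D_x}$ at a point $y^*(x)\in\mathcal D_x$. The point $(x,y^*(x))$ satisfies
\begin{equation}\label{eq:crit}
P\ne0,\qquad\frac{\partial P}{\partial y_i}=\gamma_iP\quad(1\le i\le m).
\end{equation}
Since $E'$ is finite, one value of $\lambda$ serves for all $x\in E'$.

\emph{A polynomial of low degree through these points.} The complex solutions of (\ref{eq:crit}) form a fiber of a morphism from $\C^{2m}\setminus\{P=0\}$ to $\C^m$. Outside a proper algebraic subset of $\C^m$, every fiber is empty or has pure dimension $m$. Choose $\gamma\in[\lambda,\lambda+1]^m$ outside this subset, and let $V$ be the Zariski closure of its fiber.

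Introduce one variable and one equation of degree at most $2$ for each of the $O(T)$ operations that compute $P$ and its derivatives, and one more for $1/P$. The equations in (\ref{eq:crit}) become linear. Thus $\deg V\le2^{c_1T}$ for an absolute constant $c_1\ge1$, which is the one used to define $t$. Now
$$\binom{t+2m}{2m}\Big/\binom{t+m}{m}=\prod_{i=m+1}^{2m}\frac{t+i}{i}>\Big(\frac t{2m}\Big)^m\ge\deg V.$$
So a nonzero polynomial of degree at most $t$ vanishes on $V$. Taking its real or imaginary part, we obtain a normalized polynomial $Q$ of degree at most $t$ with $Q(x,y^*(x))=0$ for all $x\in E'$.

By (\ref{eq:lip}) and (\ref{eq:eta}), $|Q(x,e^x)|<\omega^m$ on $E'$. Lemma \ref{lem:small} then gives
$$\tfrac12\,3^{-T}\le\frac{\#E'}{\#E}\le\frac{m2^n}{S}=\tfrac14\,6^{-T},$$
which is false. This proves the claim.
\end{proof}

\end{document}
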